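\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=31mm]{geometry}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\roman*), font=\normalfont}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\mathbf{e}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}

\title[Product codes and the Poulsen simplex]{Product codes, multi-affine polynomials, and the Poulsen simplex}
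\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be a translation-invariant linear code on a finite abelian group $A$, containing the constant words.
The functions on $A^{\oplus\bN}$ whose restrictions to all axis-parallel lines lie in $C$ form an algebraic action, which has zero entropy and no non-zero homoclinic points when $C$ is proper.
We determine its simplex of invariant measures.
It is Bauer if $C$ consists of the constants, and in every other case it is Poulsen, with single finite orbits dense.
The cube-exchangeable measures obey the same dichotomy.

The main step concerns polynomials: over a finite field, multi-affine polynomials in independent variables approximate majority functions, and can therefore have any limiting distribution.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

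A full shift has as many invariant measures as one could hope for.
The classical form of this statement goes back to Parthasarathy.

\begin{thm*}[\cite{Par}]
Let $K$ be a finite set. The uniform measures on single finite orbits are dense among the shift-invariant probability measures on $K^\bZ$.
\end{thm*}

For $|K|>1$, the invariant measures thus form the \emph{Poulsen simplex}, the only non-trivial metrizable Choquet simplex with dense extreme points \cite{LOS}.
At the opposite end are the \emph{Bauer simplices}, where the extreme points are closed.
Glasner and Weiss \cite{GW} showed that the full shift of any countable group gives one of these two shapes.

Much less is known for \emph{algebraic actions}, that is, actions by automorphisms of compact abelian groups.
The usual way to approximate an invariant measure by finite orbits is to glue together orbit segments.
This succeeds for expansive $\bZ^d$-actions of completely positive entropy, where homoclinic points do the gluing \cite{LS}; see \cite{LV,Yaari} for further cases and for applications to group stability.
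In entropy zero the shape of the simplex is an open problem, even in the basic examples of higher rank.
For $\times2,\times3$, Furstenberg's conjecture and a conjecture of Lindenstrauss on periodic orbits together predict a Bauer simplex with countably many extreme points (see \cite{Lin,BP}), and density of finitely supported measures is asked in \cite[Question~4]{LV}.
Ledrappier's three-dot shift \cite{Led} has many more invariant measures \cite{Ein}, but the shape of its simplex is not known either.

In this paper we solve the problem for a family of zero-entropy actions of infinite rank.
Fix a finite abelian group $A$, a finite field $\bF$, and a translation-invariant subspace $C\subseteq\bF^A$ containing the constant functions.
Let $\Gamma=A^{\oplus\bN}$.
A \emph{line} in $\Gamma$ is a coset of one of the summands, and the \emph{product code} of $C$ is
\begin{equation*}
X_C=\{x\in\bF^\Gamma : \text{the restriction of $x$ to every line belongs to $C$}\}.
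\end{equation*}
The group $\Gamma$ acts on $X_C$ by translations.
So does the larger group $G=\Gamma\rtimes\Sym_0(\bN)$, in which finitely supported permutations exchange the summands.
Measures invariant under $G$ are called \emph{cube-exchangeable}.

\begin{thm}[See Theorem~\ref{thm:dichotomy}]
\label{thm:intro-main}
If $\dim C=1$, the simplices $\cM_\Gamma(X_C)$ and $\cM_G(X_C)$ of invariant probability measures are Bauer.
If $\dim C\geq2$, both are the Poulsen simplex, and the measures carried by single finite orbits are dense in $\cM_\Gamma(X_C)$.
\end{thm}

When $A$ is a $p$-group and $\bF$ has characteristic $p$, every non-zero invariant subspace contains the constants, so the theorem covers all product codes.
The first interesting example is the three-dot system on $\bF_3^{\oplus\bN}$, defined by
\begin{equation*}
x(v-e_i)+x(v)+x(v+e_i)=0\qquad (v\in\Gamma,\ i\in\bN).
\end{equation*}
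As soon as $C\neq\bF^A$, the action has zero entropy and no non-zero finitely supported points (Lemma~\ref{lem:entropy}), so that homoclinic gluing is unavailable.
For the unconstrained shift with $A=\bZ/2\bZ$, the Poulsen property of cube-exchangeable measures is a theorem of Austin \cite{Austin}.

We should be clear about how far this goes.
Theorem~\ref{thm:intro-main} does not settle the problem for $\times2,\times3$ or for Ledrappier's shift, and we have not seen the case of product codes posed separately.
It does show that zero entropy and the absence of homoclinic points, the two features that defeat gluing in those examples, need not leave any trace in the shape of the simplex.

\subsection*{Multi-affine polynomials}
The difficulty is already present in the measure that gives mass $1/2$ to each of the constant functions $0$ and $1$.
To approximate it by a single orbit of the three-dot system, one needs a function on some $\bF_3^k$ that is affine in each variable, and that takes each of the values $0$ and $1$ about half of the time.
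But such a function is either constant or bijective on each line.
Wherever it passes from $0$ to $1$ it must also take the value $2$.

A polynomial is \emph{multi-affine} if it has degree at most one in each variable.
Let $\xi_1,\xi_2,\dots$ be independent random elements of $\bF=\bF_q$, with a common law $\pi$ whose support $S$ has at least two points.
Let $(\e_b)_{b\in S}$ be the standard basis of $\bR^S$, let $H=\{u\in\bR^S:\sum_b u_b=0\}$, and consider the normalized histogram
\begin{equation*}
h_N(x)=\frac1N\sum_{l=1}^{N^2}(\e_{x_l}-\pi)\in H,\qquad x\in S^{N^2}.
\end{equation*}

\begin{thm}
\label{thm:intro-poly}
Let $g\colon H\to\bF$ be a Borel function that is continuous almost everywhere, and let $\eta>0$.
For every sufficiently large power $N$ of $q$, there is a multi-affine polynomial $f$ over $\bF$ in $N^2$ variables with
\begin{equation*}
\bP\big(f(\xi)\neq g(h_N(\xi))\big)<\eta.
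\end{equation*}
\end{thm}

For instance, a multi-affine polynomial can decide, with probability close to $1$, whether a given symbol occurs more often than expected.
This is trivial for $|S|=2$, where every function is multi-affine.
For $|S|\geq 3$, the multi-affine functions form an exponentially small fraction of the dimensions available.

\begin{cor}
\label{cor:laws}
Let $V$ be a finite-dimensional vector space over $\bF$.
The laws of the variables $F(\xi_1,\dots,\xi_k)$, for $k\geq1$ and $F\colon\bF^k\to V$ multi-affine, are dense among all probability measures on $V$.
\end{cor}

\subsection*{Outline of the argument}
In Section~\ref{sec:residues} we use residues to produce one multi-affine function of the histogram that vanishes on a half-space and is locally constant almost everywhere.
We then evaluate it on many overlapping subsamples of the variables, with a threshold far out in the tail.
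A random linear combination $\Psi$ of the results is almost always $0$ on one side of a prescribed hyperplane, and almost uniform in $\bF$ on the other.
If we could multiply several independent copies of $1+\Psi$, we would obtain the indicator function of the first side.

Such a product is not multi-affine, because its factors share their variables.
The main point, in Sections~\ref{sec:realizable} and~\ref{sec:cutting}, is that this can be repaired.
When a summand of $\Psi$ is non-zero, the histogram of its subsample is known in advance up to a small error.
In the other factors, the variables of that subsample can therefore be replaced by constants.

Several ingredients are borrowed.
The self-similarity of the residues is an instance of Cartier's identity for differential forms in positive characteristic \cite{Cartier}.
Random linear combinations were used to simulate a disjunction by Razborov \cite{Razborov}, and unions of very many rare random events are familiar from Talagrand's random monotone sets \cite{Talagrand}.
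The random colouring in the last section follows the approach of \cite{Austin}.

\section{Preliminaries: invariant measures of product codes}

For a countable group acting on a compact metrizable space, the invariant probability measures form a Choquet simplex whenever they exist, and its extreme points are the ergodic measures \cite[Ch.~12]{Phelps}.
A metrizable Choquet simplex with at least two points and with dense extreme points is the Poulsen simplex \cite{LOS}.
The uniform measure on a finite orbit is ergodic.

We identify $A^n$ with the subgroup of $\Gamma$ formed by the first $n$ summands.
Let $V_n\cong C^{\otimes n}$ be the space of functions $A^n\to\bF$ whose restrictions to all lines of $A^n$ belong to $C$.
Since $C$ contains the constants, every element of $V_n$ extends to a point of $X_C$ that does not depend on the later coordinates.
Such a point has a finite $\Gamma$-orbit.

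The \emph{$n$-th marginal} of a measure on $X_C$ is its image under the restriction map $X_C\to V_n$.
Weak$^*$ convergence amounts to convergence of all marginals.
Measures on finite sets will be compared in total variation distance.

\begin{lem}
\label{lem:entropy}
If $C\neq\bF^A$, then the action of $\Gamma$ on $X_C$ has zero topological entropy, and $X_C$ contains no non-zero function with finite support.
\end{lem}
\begin{proof}
The subgroups $A^n$ form a F{\o}lner sequence, and $\log|V_n|/|A|^n=(\dim C/|A|)^n\log q$ tends to $0$.
A non-zero function with finite support would restrict, on some line in a late direction, to a word with exactly one non-zero entry.
The translates of such a word span $\bF^A$.
\end{proof}

\section{Residues and a self-similar function}
\label{sec:residues}

From now on, $N$ and $M$ denote powers of $q$, and limits in $N$ are taken along arbitrary sequences of such powers.
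In Sections~\ref{sec:residues}--\ref{sec:cutting} we fix a symbol $c\in S$.

Let $\Lambda=\{\nu\in\bZ^S:\sum_b\nu_b=-1\}$.
For $\nu\in\Lambda$ we set
\begin{equation*}
R(\nu)=\Res_{a=c}\ \prod_{b\in S}(a-b)^{\nu_b}\in\bF,
\end{equation*}
the coefficient of $(a-c)^{-1}$ in the Laurent expansion at $c$.

\begin{lem}
\label{lem:residues}
Let $\nu\in\Lambda$.
\begin{enumerate}
\item If $\nu_c\geq0$, then $R(\nu)=0$.
\item If $\nu_b\geq0$ for all $b\neq c$, then $R(\nu)=1$.
\item If $\nu'\in\Lambda$ and $\nu_b\geq N\nu'_b$ for all $b$, then $R(\nu)=R(\nu')$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $t=a-c$.
In case (i) there is no pole at $t=0$.
In case (ii), the function is $t^{\nu_c}$ times a monic polynomial of degree $-\nu_c-1$.

For (iii), let $r(t)=\prod_b(t+c-b)^{\nu'_b}\in\bF((t))$.
The function defining $R(\nu)$ is $r(t)^NQ(t)$, where $Q$ is a monic polynomial of degree $\sum_b(\nu_b-N\nu'_b)=N-1$.
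Since $N$ is a power of $q$, we have $r(t)^N=r(t^N)$.
The only contribution to the coefficient of $t^{-1}$ therefore comes from the term $t^{-N}$ of $r(t^N)$ and the term $t^{N-1}$ of $Q$.
\end{proof}

\begin{lem}
\label{lem:phi}
There are an open set $O_\varphi\subseteq H$ of full measure and a function $\varphi\colon H\to\bF$, locally constant on $O_\varphi$ and zero elsewhere, with the following properties.
\begin{enumerate}
\item If $\nu_N\in\Lambda$ and $\nu_N/N\to u\in O_\varphi$, then $R(\nu_N)=\varphi(u)$ for all large $N$.
\item If $u_c>0$, then $\varphi(u)=0$.
\item If $u\in O_\varphi$ and $u_b>0$ for all $b\neq c$, then $\varphi(u)=1$.
\end{enumerate}
\end{lem}
\begin{proof}
For $M=1,q,q^2,\dots$ and $\nu'\in\Lambda$, consider the non-empty open simplex
\begin{equation*}
\Delta(M,\nu')=\{u\in H: Mu_b>\nu'_b\text{ for all }b\in S\},
\end{equation*}
and let $O_\varphi$ be the union of all these simplices.
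The union of those with $M=1$ is the preimage of a non-empty open subset of the torus $H/(H\cap\bZ^S)$.
A point belongs to $O_\varphi$ exactly when its forward orbit under multiplication by $q$ visits that subset.
By ergodicity, $O_\varphi$ has full measure.

Suppose that $\nu_N/N\to u\in\Delta(M,\nu')$.
For large $N$ we have $\nu_N\geq(N/M)\nu'$ coordinatewise, so $R(\nu_N)=R(\nu')$ by Lemma~\ref{lem:residues}(iii).
Every $u\in H$ is the limit of such a sequence.
Hence the rule $\varphi=R(\nu')$ on $\Delta(M,\nu')$ is consistent on overlaps, and it satisfies (i).
Items (ii) and (iii) follow from (i) and the first two items of Lemma~\ref{lem:residues}.
\end{proof}

\section{Realizable functions}
\label{sec:realizable}

We give $H$ the inner product $\langle u,u'\rangle=\sum_b u_bu'_b/\pi_b$.
With this choice, the centered vector $\e_{\xi_1}-\pi$ has identity covariance.
Let $v\in H$ be the unit vector in the direction of $\pi-\e_c$, so that
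\begin{equation}
\label{eq:v}
\langle u,v\rangle=-u_c/\sqrt{\pi_c(1-\pi_c)}\qquad(u\in H).
\end{equation}

A \emph{frame} is a finite set $I$ with positive weights $\alpha_i\in\bZ[1/q]$ of sum $1$.
We equip $H^I$ with the inner product $\sum_i\langle z_i,z'_i\rangle/\alpha_i$, and we write
\begin{equation*}
\bar z=\sum_{i\in I}z_i,\qquad \hat v=(\alpha_iv)_{i\in I},\qquad \ell(z)=\langle z,\hat v\rangle=\langle\bar z,v\rangle.
\end{equation*}
Note that $\hat v$ is a unit vector.
If $Z$ is a standard Gaussian vector in $H^I$, then $\bar Z$ is a standard Gaussian vector in $H$.

For large $N$, partition $\{1,\dots,N^2\}$ into blocks $K_i$ of size $\alpha_iN^2$, and let
\begin{equation*}
\zeta_N(x)=\Big(\frac1N\sum_{l\in K_i}(\e_{x_l}-\pi)\Big)_{i\in I}\in H^I,\qquad x\in S^{N^2}.
\end{equation*}
By the central limit theorem, $\zeta_N(\xi)$ converges in law to $Z$.

\begin{dfn}
A Borel function $\Phi\colon H^I\to\bF$ is \emph{realizable} if there are an open set $O\subseteq H^I$ of full measure, on which $\Phi$ is locally constant, and multi-affine polynomials $f_N$ in $N^2$ variables with the following property.
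Whenever $x_N\in S^{N^2}$ and $\zeta_N(x_N)\to z\in O$, we have $f_N(x_N)=\Phi(z)$ for all large $N$.
\end{dfn}

Constants are realizable.
So are linear combinations of realizable functions on the same frame.

\begin{lem}
\label{lem:realize-prob}
If $\Phi$ is realized by $(f_N)$, then $\bP\big(f_N(\xi)\neq\Phi(\zeta_N(\xi))\big)\to0$.
\end{lem}
\begin{proof}
Let $O'$ be an open set with compact closure in $O$.
For large $N$, we have $f_N(x)=\Phi(\zeta_N(x))$ whenever $\zeta_N(x)\in O'$, since otherwise a convergent sequence of counterexamples would contradict the definition.
Moreover, $\liminf_N\bP(\zeta_N(\xi)\in O')\geq\bP(Z\in O')$, which can be made arbitrarily close to $1$.
\end{proof}

We now describe the operation that will be iterated.
Given a frame $I$, a number $\epsilon\in\bZ[1/q]$ with $0<\epsilon<1$, and an integer $J\geq1$, let $I'=I\times\{0,1\}^J$, with weights
\begin{equation*}
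\alpha_{i,\omega}=\alpha_i\,\epsilon^{|\omega|}(1-\epsilon)^{J-|\omega|},\qquad |\omega|=\textstyle\sum_j\omega_j.
\end{equation*}
To $z'\in H^{I'}$ we associate the vectors $z,u^1,\dots,u^J\in H^I$ given by
\begin{equation}
\label{eq:refine}
z_i=\sum_\omega z'_{i,\omega},\qquad u^j_i=\sum_{\omega:\,\omega_j=1}z'_{i,\omega}.
\end{equation}
One should think of $u^j$ as the histogram of a subsample of density $\epsilon$.
We regard functions on $H^I$ as functions on $H^{I'}$ through the map $z'\mapsto z$.
This is compatible with the notation $\bar z$ and $\ell$.

\begin{lem}
\label{lem:operation}
Let $\Phi$ be realizable on $H^I$, let $D>0$, and let $\gamma\in\bF^J$.
Then the function
\begin{equation}
\label{eq:operation}
\Phi'(z')=\Phi(z)+\sum_{j=1}^J\gamma_j\,\varphi(\bar u^j-Dv)\,\Phi(z-u^j+D\hat v)
\end{equation}
is realizable on $H^{I'}$.
\end{lem}
\begin{proof}
Let $(f_N)$ and $O$ be as in the definition for $\Phi$.
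Choose the blocks $K_{i,\omega}$ so that they partition $K_i$, and let $B_j$ be the union of those with $\omega_j=1$.
The linear maps sending $z'$ to $z$, to $\bar u^j$ and to $z-u^j$ are surjective.
Hence the conditions
\begin{equation*}
z\in O,\qquad \bar u^j-Dv\in O_\varphi,\qquad z-u^j+D\hat v\in O\qquad(1\leq j\leq J)
\end{equation*}
define an open set of full measure, on which all the terms of \eqref{eq:operation} are locally constant.
The first term is realized by $f_N$.
It remains to realize the two factors of the $j$-th summand by polynomials in disjoint sets of variables.

For the first factor, choose integers $m_b=|B_j|\pi_b+NDv_b+O(1)$ with sum $|B_j|+1$, and let
\begin{equation*}
P_N(x)=\Res_{a=c}\ \frac{\prod_{l\in B_j}(a-x_l)}{\prod_{b\in S}(a-b)^{m_b}}.
\end{equation*}
This is a multi-affine polynomial in the variables indexed by $B_j$.
If each $b\in S$ occurs $n_b$ times among those variables, its value is $R(n-m)$.
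When $\zeta_N(x_N)\to z'$ we have $(n-m)/N\to\bar u^j-Dv$, so Lemma~\ref{lem:phi}(i) applies.

For the second factor, fix constants $y_l\in S$, for $l\in B_j$, such that
\begin{equation*}
\frac1N\sum_{l\in K_i\cap B_j}(\e_{y_l}-\pi)\longrightarrow D\alpha_iv\qquad(i\in I).
\end{equation*}
This is possible because $|K_i\cap B_j|=\epsilon\alpha_iN^2$ and every $\pi_b$ is positive.
Substituting these constants in $f_N$ gives a multi-affine polynomial in the variables outside $B_j$.
When $\zeta_N(x_N)\to z'$, the block histograms of the substituted input converge in $H^I$ to $z-u^j+D\hat v$, as required.
\end{proof}

\section{Cutting along a hyperplane}
\label{sec:cutting}

We write $\cN(m,\tau)$ for the Gaussian law with mean $m$ and covariance $\tau$ times the identity.
Throughout this section, $\tau=\epsilon(1-\epsilon)$.

\begin{lem}
\label{lem:conditional}
Let $Z'$ be a standard Gaussian vector in $H^{I'}$, and define $Z,U^1,\dots,U^J$ by \eqref{eq:refine}.
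Then $Z$ is standard in $H^I$ and, given $Z$, the vectors $U^j$ are independent with law $\cN(\epsilon Z,\tau)$.
\end{lem}
\begin{proof}
All these vectors are jointly Gaussian, and their covariances are multiples of the identity of $H^I$.
The multiple is $1$ for the pair $(Z,Z)$, it is $\epsilon$ for $(U^j,Z)$ and $(U^j,U^j)$, and it is $\epsilon^2$ for $(U^j,U^k)$ with $j\neq k$.
So the vectors $U^j-\epsilon Z$ have covariance $\tau$, and are uncorrelated with $Z$ and with each other.
\end{proof}

\begin{lem}
\label{lem:tilt}
Let $y$ be a non-zero vector in a Euclidean space of dimension $d$.
Let $E$ be a Borel subset of $\{u:\langle u-y,y\rangle\geq0\}$ that meets every neighborhood of $y$ in a set of positive measure, and put $\rho_\epsilon=\cN(0,\tau)(E)$.
Then $\rho_\epsilon\to0$ as $\epsilon\to0$, and for every vector $z$ and every $\delta>0$,
\begin{equation*}
\frac{\cN(\epsilon z,\tau)(E)}{\rho_\epsilon}\longrightarrow e^{\langle y,z\rangle},
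\qquad
\frac{\cN(\epsilon z,\tau)\big(E\setminus B(y,\delta)\big)}{\rho_\epsilon}\longrightarrow0.
\end{equation*}
\end{lem}
\begin{proof}
On $E$ we have $|u|^2\geq|y|^2+|u-y|^2$, which gives the first assertion.
The density of $\cN(\epsilon z,\tau)$ with respect to $\cN(0,\tau)$ is
\begin{equation*}
L_\epsilon(u)=\exp\Big(\frac{\langle u,z\rangle-\epsilon|z|^2/2}{1-\epsilon}\Big).
\end{equation*}
It converges locally uniformly to $e^{\langle u,z\rangle}$, and is at most $e^{2|u||z|}$ for $\epsilon\leq1/2$.
Below, $c_1,c_2,c_3$ are positive constants that do not depend on $\epsilon$.

Restricting to a neighborhood of $y$ on which $|u|^2\leq|y|^2+\delta^2/4$, we find
\begin{equation*}
\rho_\epsilon\geq c_1\tau^{-d/2}e^{-(|y|^2+\delta^2/4)/2\tau}.
\end{equation*}
On the other hand, for small $\epsilon$,
\begin{align*}
\int_{E\setminus B(y,\delta)}(1+L_\epsilon)\,d\cN(0,\tau)
&\leq c_2\tau^{-d/2}e^{-|y|^2/2\tau}\int_{|w|\geq\delta}e^{-|w|^2/2\tau+2|w||z|}\,dw\\
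&\leq c_3\tau^{-d/2}e^{-(|y|^2+\delta^2/2)/2\tau},
\end{align*}
which is $o(\rho_\epsilon)$.
This proves the second limit.
It also shows that $\cN(0,\tau)$, conditioned on $E$, concentrates at $y$, and that the complement of any ball about $y$ contributes negligibly to the conditional mean of $L_\epsilon$.
That mean therefore tends to $e^{\langle y,z\rangle}$, which is the first limit.
\end{proof}

In the next statements, probabilities refer to the standard Gaussian measure of the finest frame involved.

\begin{prop}
\label{prop:step}
Let $\Phi$ be realizable, let $\theta\in\bR$, and let $0<\eta\leq1$.
There is a realizable function $\Phi'$ of the form \eqref{eq:operation} such that
\begin{equation*}
\bP(\ell<\theta,\ \Phi'\neq\Phi)\leq3\eta,
\qquad
\bP(\ell>\theta,\ \Phi'\neq0)\leq\Big(1-\frac1q\Big)\bP(\ell>\theta,\ \Phi\neq0)+2\eta.
\end{equation*}
\end{prop}
\begin{proof}
Fix $D>0$ for the moment, and let
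\begin{equation*}
y=D\hat v,\qquad E=\{u\in H^I:\varphi(\bar u-Dv)\neq0\}.
\end{equation*}
By \eqref{eq:v} and Lemma~\ref{lem:phi}(ii), the set $E$ lies in the half-space $\langle u-y,y\rangle\geq0$.
By Lemma~\ref{lem:phi}(iii), it contains almost every point of a non-empty open cone with apex $y$.
So Lemma~\ref{lem:tilt} applies.

We take $J=\lceil e^{-D\theta}/\rho_\epsilon\rceil$, and we choose $\gamma\in\bF^J$ uniformly at random, independently of $Z'$.
Call an index $j$ \emph{active} if $U^j\in E$.
Only active indices contribute to the sum in \eqref{eq:operation}.

Condition on $Z=z$, where $z$ is a point near which $\Phi$ is constant, say on the ball $B(z,\delta)$.
Let $\epsilon\to0$.
By Lemmas~\ref{lem:conditional} and~\ref{lem:tilt}, the number of active indices is binomial, with success probability tending to $0$ and mean tending to $e^{D(\ell(z)-\theta)}$.
The probability that there is no active index thus tends to
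\begin{equation*}
\kappa_D(z)=\exp\big(-e^{D(\ell(z)-\theta)}\big).
\end{equation*}
By the second limit of Lemma~\ref{lem:tilt}, the expected number of active indices with $|U^j-y|\geq\delta$ tends to $0$.
For every other active index we have $\Phi(z-U^j+y)=\Phi(z)$.
Hence, with conditional probability tending to $1$,
\begin{equation*}
\Phi'(Z')=\Phi(z)\,(1+\Psi),\qquad\text{where }\ \Psi=\sum_{j=1}^J\gamma_j\,\varphi(\bar U^j-Dv).
\end{equation*}
If no index is active, then $\Psi=0$.
If some index is active, then $\Psi$ is uniform in $\bF$ given $Z'$, so $1+\Psi$ vanishes with probability $1/q$.

Write $a(\gamma)=\bP(\ell<\theta,\ \Phi'\neq\Phi)$ and $b(\gamma)=\bP(\ell>\theta,\ \Phi'\neq0)$.
Integrating over $z$, we obtain by dominated convergence
\begin{align*}
\limsup_{\epsilon\to0}\bE_\gamma\,a(\gamma)&\leq\bE\big[\one_{\ell<\theta}\,(1-\kappa_D)\big],\\
\limsup_{\epsilon\to0}\bE_\gamma\,b(\gamma)&\leq\Big(1-\frac1q\Big)\bP(\ell>\theta,\ \Phi\neq0)+\bE\big[\one_{\ell>\theta}\,\kappa_D\big].
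\end{align*}
The two expectations on the right tend to $0$ as $D\to\infty$.
Choosing first $D$ large and then $\epsilon$ small, we may ensure that
\begin{equation*}
\bE_\gamma\Big[\frac{a(\gamma)}{\eta}+b(\gamma)\Big]\leq\Big(1-\frac1q\Big)\bP(\ell>\theta,\ \Phi\neq0)+2\eta.
\end{equation*}
Some value of $\gamma$ satisfies this inequality without the expectation.
It gives both bounds of the statement, since the right-hand side is at most $3$.
\end{proof}

\begin{cor}
\label{cor:cut}
Let $\Phi$ be realizable, let $t\in\bR$, and let $\eta>0$.
There is a realizable function $\Phi'$, on a finer frame, with
\begin{equation*}
\bP\big(\Phi'\neq\Phi\cdot\one_{\bar z_c>t}\big)<\eta.
\end{equation*}
\end{cor}
\begin{proof}
By \eqref{eq:v}, the condition $\bar z_c>t$ reads $\ell<\theta$ for a suitable $\theta$.
Apply Proposition~\ref{prop:step} $m$ times in succession, with a parameter $\eta'$.
The resulting function differs from $\Phi\cdot\one_{\ell<\theta}$ with probability at most $(1-1/q)^m+5m\eta'$.
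It suffices to take $m$ large and then $\eta'$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro-poly}]
Let $\mathcal{R}$ be the set of Borel functions $g\colon H\to\bF$ for which
\begin{equation*}
\inf\ \bP\big(\Phi(Z)\neq g(\bar Z)\big)=0,
\end{equation*}
the infimum being over all frames and all realizable $\Phi$.
Any two frames are refined by their product, and a realizable function stays realizable on a finer frame, as in the proof of Lemma~\ref{lem:operation}.
So $\mathcal{R}$ is a vector space.
It contains the constants and is closed under convergence in Gaussian measure.

The notion of realizability does not involve the symbol $c$.
Hence Corollary~\ref{cor:cut} shows that $\mathcal{R}$ is stable under multiplication by $\one_{u_c>t}$, for every $c\in S$ and $t\in\bR$.
It therefore contains the indicator functions of the Boolean algebra generated by these half-spaces.
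That algebra generates the Borel sets, so $\mathcal{R}$ contains every Borel function.

Given $g$ and $\eta$ as in the theorem, choose a realizable $\Phi$ with $\bP(\Phi(Z)\neq g(\bar Z))<\eta$.
The set $\{z:\Phi(z)\neq g(\bar z)\}$ has null boundary.
Since the coordinates of $\zeta_N(\xi)$ add up to $h_N(\xi)$, the conclusion follows from the central limit theorem and Lemma~\ref{lem:realize-prob}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:laws}]
Given a probability measure $\lambda$ on $V$, cut $H$ into parallel slabs whose Gaussian measures are the positive weights of $\lambda$.
Let $g\colon H\to V$ take the corresponding value on each slab.
The law of $g(h_N(\xi))$ tends to $\lambda$, and Theorem~\ref{thm:intro-poly} applies to each coordinate of $g$.
\end{proof}

\section{A Bauer--Poulsen dichotomy for product codes}

For $z\in V_m$ and $n\leq m$, we denote by $\lambda_n(z)$ the law of the random element
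\begin{equation*}
\big(z(w+a)\big)_{a\in A^n}\in V_n,
\end{equation*}
where $w$ is uniform in $A^m$.
This is the $n$-th marginal of the uniform measure on the finite $\Gamma$-orbit determined by $z$.

\begin{lem}
\label{lem:marginal}
Assume that $\dim C\geq2$.
Let $\lambda$ be an $A^n$-invariant probability measure on $V_n$, and let $\eta>0$.
There are $k\geq1$ and $z\in V_{n+k}$ such that $\lambda_n(z)$ is within $\eta$ of $\lambda$.
\end{lem}
\begin{proof}
Choose a non-constant word $\chi\in C$, and let $\xi_l=\chi(w_l)$, where $w_1,w_2,\dots$ are independent and uniform in $A$.
By Corollary~\ref{cor:laws}, there is a multi-affine map $F\colon\bF^k\to V_n$ such that the law of $F(\xi_1,\dots,\xi_k)$ is within $\eta$ of $\lambda$.
Define
\begin{equation*}
z(a,w_1,\dots,w_k)=F\big(\chi(w_1),\dots,\chi(w_k)\big)(a)\qquad(a\in A^n,\ w_l\in A).
\end{equation*}
On a line in one of the first $n$ directions, $z$ restricts to a word of $C$ because $F$ takes values in $V_n$.
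On a line in one of the last $k$ directions, it is a linear combination of $\chi$ and a constant.
So $z\in V_{n+k}$.

The measure $\lambda_n(z)$ is the average of the $A^n$-translates of the law of $F(\xi)$.
Since $\lambda$ is invariant, this average is again within $\eta$ of $\lambda$.
\end{proof}

We can now prove the main result.

\begin{thm}
\label{thm:dichotomy}
Let $A$ be a finite abelian group, let $\bF$ be a finite field, and let $C\subseteq\bF^A$ be a translation-invariant subspace containing the constants.
\begin{enumerate}
\item If $\dim C=1$, then $\cM_\Gamma(X_C)=\cM_G(X_C)$ is a Bauer simplex.
\item If $\dim C\geq2$, then the uniform measures on single finite orbits are dense in $\cM_\Gamma(X_C)$, which is the Poulsen simplex.
\item If $\dim C\geq2$, then $\cM_G(X_C)$ is the Poulsen simplex as well.
\end{enumerate}
\end{thm}
\begin{proof}
In case (i), $X_C$ is the finite set of constant functions, on which $G$ acts trivially.
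In the other cases, the constant functions already provide two ergodic measures, so only density has to be proved.
For (ii), it is enough to apply Lemma~\ref{lem:marginal} to the marginals of a given invariant measure.

For (iii), fix $\mu\in\cM_G(X_C)$, an integer $n$, and $0<\eta<1$.
Choose $m>n^2/\eta$.
By Lemma~\ref{lem:marginal}, there are $k\geq1$ and $z\in V_{m+k}$ such that $\lambda_m(z)$ is within $\eta$ of the $m$-th marginal of $\mu$.

Colour the integers $i\in\bN$ independently, with colours $\kappa(i)\in\{1,\dots,m+k\}$.
Each of the first $m$ colours has probability $(1-\eta/n)/m$, and each of the remaining ones has probability $\eta/(nk)$.
Let $T_\kappa\colon\Gamma\to A^{m+k}$ be the homomorphism that sends the $i$-th summand identically onto the summand of index $\kappa(i)$.
With $w$ uniform in $A^{m+k}$ and independent of $\kappa$, define
\begin{equation*}
x(a)=z(w+T_\kappa a)\qquad(a\in\Gamma).
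\end{equation*}
Lines are sent to lines, so $x\in X_C$.
Let $\mu'$ be the law of $x$.

The group $G$ acts on the pairs $(\kappa,w)$ and preserves their law: an element $a\in\Gamma$ replaces $w$ by $w+T_\kappa a$, and a permutation rearranges $\kappa$.
The map $(\kappa,w)\mapsto x$ is equivariant.
Almost surely every colour occurs, so $T_\kappa$ is surjective and a $\Gamma$-invariant function does not depend on $w$.
If it is also invariant under permutations, it is constant by the Hewitt--Savage law.
Hence $\mu'$ is an ergodic $G$-invariant measure.

With probability at least $1-\eta-n^2/m\geq1-2\eta$, the colours $\kappa(1),\dots,\kappa(n)$ are distinct and at most $m$.
Given any such choice of them, the law of the restriction of $x$ to $A^n$ is the image of $\lambda_m(z)$ under restriction to the corresponding $n$ summands of $A^m$.
Because $\mu$ is invariant under permutations, this law is within $\eta$ of the $n$-th marginal of $\mu$.
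The $n$-th marginals of $\mu'$ and $\mu$ are therefore within $3\eta$ of each other, which completes the proof.
\end{proof}

\end{document}
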